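\documentclass[10pt,reqno,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\divrg}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A short proof of H\"older stability for the Winkler coefficient of a clamped plate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alessandrini, Morassi, Rosset and Vessella proved that the deflection of a clamped plate under one point load determines the Winkler coefficient of the underlying soil with H\"older stability. We give a short proof of their theorem, based on rewriting the plate equation as a first order system of Cauchy--Riemann type. It uses no Carleman estimates, doubling inequalities or Muckenhoupt weights, and it needs less regularity of the elasticity tensor.
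\end{abstract}

\section{Introduction}

Winkler's model \cite{Win} describes the soil under a foundation by a single function $k\geq 0$, the ratio between the local contact pressure and the local settlement. Under an existing building this function cannot be tested directly, and one would like to recover it from the response of the foundation to a known load. If the foundation is a thin clamped plate with middle surface $\Omega\subset\R^2$ and plate tensor $\PP$, and the load is a force $f$ applied at a point $P_0$, then the deflection $w\in H^2_0(\Omega)$ solves
\begin{equation*}
\divrg(\divrg(\PP\nabla^2w))+kw=f\delta(P_0),\quad\hbox{in }\Omega .
\end{equation*}

Alessandrini, Morassi, Rosset and Vessella \cite{AMRV} showed that, under a structural condition on $\PP$, two coefficients $k_1,k_2$ with given bounds in $L^\infty\cap H^s$ and the corresponding deflections $w_1,w_2$ satisfy
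\begin{equation*}
\|w_1-w_2\|_{L^2(\Omega)}\leq\epsilon f
\quad\Longrightarrow\quad
\|k_1-k_2\|_{L^2(\Omega_\sigma)}\leq C\epsilon^\beta ,
\end{equation*}
where $\Omega_\sigma$ consists of the points of $\Omega$ at distance more than $\sigma$ from the boundary. Our purpose is to give a simpler proof of this result (Theorem \ref{theo-main}).

We keep the plan of \cite{AMRV}, which is related to that of \cite{Al}: show that $(k_1-k_2)w_1$ is small, and then divide by $w_1$, starting from its positivity near $P_0$. The division is the hard part, because $w_1$ can have zeros. In \cite{AMRV} it rests on a Lipschitz propagation of smallness estimate and on the $A_p$ property of $w_1^2$. These are drawn from the three spheres inequality of \cite{LNW} and the doubling inequality of \cite{DLMRVW}, both of which come from Carleman estimates, and from the arguments of \cite{GL}. The later work on nanoplates \cite{AMRSV} takes the same route. For a second order problem with a Lipschitz unknown, Choulli and Triki \cite{CT} avoid $A_p$ weights, but still use a three spheres inequality and the frequency function.

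Here we prove directly the only fact that the division requires,
\begin{equation}\label{eq-intro}
|\{x\in\Omega_\sigma : |w(x)|<tf\}|\leq Ct^\gamma .
\end{equation}
The point is that, away from $P_0$, a vector $U$ made of $w$ and some of its derivatives satisfies $|\dbar U|\leq C|U|$ in isothermal coordinates (Lemma \ref{lem-system}). Such a vector is locally comparable to a holomorphic one, and \eqref{eq-intro} comes down to counting zeros. As for the smallness of $(k_1-k_2)w_1$, we obtain it by testing the equation against a mollifier. This replaces the $H^{4+s}$ regularity estimate of \cite{AMRV} and removes the assumption $\PP\in H^{2+s}$. No unique continuation result is quoted. Beyond basic Sobolev space theory and complex analysis, we use three standard facts: interior $H^4$ regularity, the existence of isothermal coordinates, and the connectedness of $\Omega_\sigma$ for small $\sigma$.

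Several ingredients have earlier sources. The symbol of the plate operator was factorized in \cite[Section 6]{MRV}, where the third order terms are treated as a general perturbation. We rely instead on the special form of these terms, which is well known for isotropic plates and is exploited in \cite{ARV}. The comparison with holomorphic functions is the similarity principle of Carleman, Bers and Vekua; see \cite{Ve}, and \cite{FHS} for systems. It serves as a substitute for Carleman estimates in the work on second order equations of Kenig, Silvestre and Wang \cite{KSW} and, in vector form, of Davey, Kenig and Wang \cite{DKW}. We also use the classical minimum modulus argument for holomorphic functions \cite{Le} and a truncation familiar from equations with $L^1$ data \cite{BG}. What we need from these sources is proved below.

Section \ref{Direct} sets up the direct problem. Section \ref{Inverse} contains the statement and the proof of the stability theorem.

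\section{The direct problem}\label{Direct}

\subsection{Notation}

We write $B_r(y)$ for the open disc with center $y$ and radius $r$, $B_r=B_r(0)$, and
\begin{equation*}
\Omega_r=\{x\in\Omega : \dist(x,\partial\Omega)>r\}.
\end{equation*}
We identify $x\in\R^2$ with $x_1+ix_2\in\C$ and set $\partial=\frac12(\partial_1-i\partial_2)$, $\dbar=\frac12(\partial_1+i\partial_2)$.

A bounded domain $\Omega$ is of \emph{Lipschitz class with constants $\rho_0,M_0$} if each boundary point is the origin of a cartesian system in which $\Omega\cap B_{\rho_0}=\{x\in B_{\rho_0} : x_2>\psi(x_1)\}$, where $\psi(0)=0$ and $\|\psi\|_\infty+\rho_0\|\psi'\|_\infty\leq M_0\rho_0$. As in \cite{AMRV}, norms are scaled by the length $\rho_0$:
\begin{equation*}
\|u\|_{L^2(D)}=\rho_0^{-1}\Big(\int_Du^2\Big)^{\frac12},\qquad
\|u\|_{W^{2,\infty}(D)}=\sum_{j=0}^2\rho_0^j\|\nabla^ju\|_{L^\infty(D)} .
\end{equation*}
Throughout, $s\in(0,1)$ is fixed and
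\begin{equation*}
[u]_s^2=\int_\Omega\int_\Omega\frac{|u(x)-u(y)|^2}{|x-y|^{2+2s}}\,dx\,dy .
\end{equation*}
For $2\times2$ matrices we set $A\cdot B=\sum_{i,j}A_{ij}B_{ij}$. The cofactor matrix of a symmetric $A$ is $\cof A=(\operatorname{tr}A)I-A$, so that $\cof A\cdot A=2\det A$.

\subsection{Formulation of the direct problem}\label{Formulation}

Let $\Omega\subset\R^2$ be a bounded domain of Lipschitz class with constants $\rho_0,M_0$, with $|\Omega|\leq M_1\rho_0^2$. The plate has thickness $h$ and elasticity tensor $\E=\{E_{ijkl}(x)\}$. We assume that $\E A$ is symmetric and $\E A\cdot B=A\cdot\E B$ for all matrices $A,B$, and that, with $\xi_0>0$,
\begin{equation}\label{eq-tensor}
\E A\cdot A\geq\xi_0|A|^2\quad\hbox{for symmetric }A,\qquad
\|\E\|_{W^{2,\infty}(\Omega)}\leq M_2 .
\end{equation}
We put
\begin{equation*}
\PP=\frac{h^3}{12}\E,\qquad \LL w=\divrg(\divrg(\PP\nabla^2w)).
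\end{equation*}
Given $P_0\in\Omega$, $f>0$ and a measurable coefficient $k$ with
\begin{equation}\label{eq-k}
0\leq k\leq\overline k\rho_0^{-4},\quad\hbox{a.e. in }\Omega,
\end{equation}
the direct problem is
\begin{equation}\label{eq-direct}
\LL w+kw=f\frac{\delta(P_0)}{\rho_0^2}\quad\hbox{in }\Omega,\qquad w\in H_0^2(\Omega).
\end{equation}

Replacing $w(x)$, $k(x)$, $\E(x)$ by $w(\rho_0x)/f$, $\rho_0^4k(\rho_0x)$, $\E(\rho_0x)$ reduces everything in this paper to the case
\begin{equation*}
\rho_0=1,\qquad f=1 .
\end{equation*}
\emph{We adopt this normalization in all lemmas, propositions and proofs.} The weak form of \eqref{eq-direct} is then
\begin{equation}\label{eq-weak}
\BB(w,\varphi):=\int_\Omega\big(\PP\nabla^2w\cdot\nabla^2\varphi+kw\varphi\big)=\varphi(P_0),
\quad\hbox{for every }\varphi\in H^2_0(\Omega).
\end{equation}

\begin{prop}\label{prop-direct}
Problem \eqref{eq-direct} has exactly one solution, and
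\begin{equation}\label{eq-energy}
\|w\|_{H^2(\Omega)}+\|w\|_{C^{0,s}(\overline\Omega)}\leq C,
\end{equation}
where $C$ depends only on $h$, $M_1$, $\xi_0$, $s$.
\end{prop}

\begin{proof}
Extend $\varphi\in H_0^2(\Omega)$ by zero. The Sobolev and Poincar\'e inequalities give $\|\varphi\|_{C^{0,s}}\leq C\|\varphi\|_{H^2}$ and $\|\varphi\|^2_{H^2}\leq C\BB(\varphi,\varphi)$. Hence the Riesz theorem applies to \eqref{eq-weak}, and $\|w\|_{H^2}^2\leq Cw(P_0)\leq C\|w\|_{H^2}$.
\end{proof}

We shall also use the standard interior regularity estimate, obtained by taking difference quotients twice (see \cite[Section 6]{Ag}). Since $\PP\in W^{2,\infty}$ and $\LL w=-kw\in L^2$ away from $P_0$, we have $w\in H^4_{loc}(\Omega\setminus\{P_0\})$ and
\begin{equation}\label{eq-H4}
\|w\|_{H^4(B_{R/2}(y))}\leq C\|w\|_{H^2(B_R(y))},\quad\hbox{if }B_R(y)\subset\Omega\setminus\{P_0\},
\end{equation}
where $C$ depends only on $h$, $M_2$, $\xi_0$, $\overline k$, $R$.

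\section{The inverse problem}\label{Inverse}

Three more assumptions are needed, all taken from \cite{AMRV}. The first two are
\begin{equation}\label{eq-d}
\dist(P_0,\partial\Omega)\geq d\rho_0,\quad\hbox{with }d>0,
\end{equation}
\begin{equation}\label{eq-ks}
\rho_0^{s-1}[k]_s\leq\overline k\rho_0^{-4}.
\end{equation}
For the third, let $a_0=E_{1111}$, $a_1=4E_{1112}$, $a_2=2E_{1122}+4E_{1212}$, $a_3=4E_{2212}$, $a_4=E_{2222}$ and
\begin{equation*}
p_x(\tau)=a_0\tau^4+a_1\tau^3+a_2\tau^2+a_3\tau+a_4 .
\end{equation*}
Let $S(x)$ be the $7\times7$ Sylvester matrix of $p_x$ and $p_x'$. The structural condition is
\begin{equation}\label{eq-structure}
\mathcal D(x):=\frac1{a_0}|\det S(x)|=0,\quad\hbox{for every }x\in\Omega ,
\end{equation}
that is, $p_x$ has a multiple root for every $x$.

The \emph{a priori data} are $h$, $d$, $M_0$, $M_1$, $M_2$, $\xi_0$, $\overline k$, $s$. The letters $C$, $c$ denote positive constants which depend only on these data, unless a further dependence is stated.

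\begin{theo}\label{theo-main}
Let $\Omega$ and $\E$ be as in Section \ref{Formulation}, let $f>0$, and assume \eqref{eq-d} and \eqref{eq-structure}. For $i=1,2$, let $k_i$ satisfy \eqref{eq-k} and \eqref{eq-ks}, and let $w_i$ solve \eqref{eq-direct} with $k=k_i$. If $\epsilon>0$ and
\begin{equation}\label{eq-error}
\|w_1-w_2\|_{L^2(\Omega)}\leq\epsilon f,
\end{equation}
then, for every $\sigma>0$,
\begin{equation}\label{eq-stability}
\|k_1-k_2\|_{L^2(\Omega_{\sigma\rho_0})}\leq\frac{C}{\rho_0^4}\epsilon^\beta ,
\end{equation}
with $C>0$ and $\beta\in(0,1)$ depending only on the a priori data and on $\sigma$.
\end{theo}

\begin{rem}
This is \cite[Theorem 3.1]{AMRV}, except that no bound on the $H^{2+s}$ norm of the elasticity tensor is assumed.
\end{rem}

We prepare the proof with two lemmas and two propositions. In all four, $w$ solves \eqref{eq-direct}, and \eqref{eq-d}, \eqref{eq-structure} hold. The first lemma and the idea of its proof are from \cite{AMRV}.

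\begin{lem}\label{lem-positive}
There is $\overline\sigma\in(0,\min\{1,d/2\})$, depending only on the a priori data, such that $w\geq c$ in $B_{2\overline\sigma}(P_0)$.
\end{lem}

\begin{proof}
Take $\varphi\in C_0^\infty(B_d(P_0))$ with $\varphi(P_0)=1$ and $\|\varphi\|_{H^2}\leq C$. By \eqref{eq-weak},
\begin{equation*}
1=\BB(w,\varphi)^2\leq\BB(w,w)\BB(\varphi,\varphi)\leq Cw(P_0).
\end{equation*}
The H\"older bound in \eqref{eq-energy} gives the conclusion.
\end{proof}

\begin{lem}[Reduction to a first order system]\label{lem-system}
There are $\mu:\Omega\to\C$, with $|\mu|\leq1-c$ and $|\nabla\mu|\leq C$, and $U\in H^1_{loc}(\Omega\setminus\{P_0\};\C^8)$ such that, almost everywhere,
\begin{equation}\label{eq-system}
|\dbar U-\mu\,\partial U|\leq C|U|,\qquad
|w|\leq|U|\leq C\sum_{j=0}^3|\nabla^jw| .
\end{equation}
\end{lem}

\begin{proof}
For $\tau\in\R$ and $\omega=(\tau,1)$ we have $p_x(\tau)=\E(\omega\otimes\omega)\cdot(\omega\otimes\omega)\geq\xi_0$. So the multiple root of $p_x$ is not real, its conjugate is a multiple root too, and
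\begin{equation*}
p_x(\tau)=a_0(\tau-\lambda)^2(\tau-\overline\lambda)^2,\qquad\im\lambda>0 .
\end{equation*}
Here $a_0,a_4\geq\xi_0$, and
\begin{equation*}
\re\lambda=-\frac{a_1}{4a_0},\qquad|\lambda|^4=\frac{a_4}{a_0},\qquad a_0(\im\lambda)^4=p_x(\re\lambda)\geq\xi_0 .
\end{equation*}
Hence $\im\lambda\geq c$ and $\|\lambda\|_{W^{2,\infty}}\leq C$. Put
\begin{equation*}
b=\frac{h^3}{12}a_0,\qquad
G=\begin{pmatrix}1&-\re\lambda\\-\re\lambda&|\lambda|^2\end{pmatrix},\qquad
L=G\cdot\nabla^2 .
\end{equation*}
On symmetric matrices, $\PP A\cdot A-b(G\cdot A)^2$ is a quadratic form in $(A_{11},A_{12},A_{22})$ which vanishes at $(\tau^2,\tau,1)$ for every real $\tau$. Comparing powers of $\tau$, we see that it is a multiple of $A_{11}A_{22}-A_{12}^2$. By polarization,
\begin{equation}\label{eq-splitting}
\PP A=b(G\cdot A)G+m\cof A,\qquad m=\frac{h^3}{12}E_{1122}-b|\lambda|^2 ,
\end{equation}
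and $\|m\|_{W^{2,\infty}}\leq C$.

We now work in $\Omega\setminus\{P_0\}$, where $w\in H^4_{loc}$, and set $v=bLw$. The symmetric matrix $\cof\nabla^2w$ is divergence free, so \eqref{eq-splitting} turns the plate equation into
\begin{equation*}
\divrg(\divrg(vG))+\nabla^2m\cdot\cof\nabla^2w+kw=0 .
\end{equation*}
Therefore
\begin{align*}
Lw&=v/b,\\
L(\partial_jw)&=\partial_j(v/b)-\partial_jG\cdot\nabla^2w,\qquad j=1,2,\\
Lv&=-2\divrg G\cdot\nabla v-v\divrg(\divrg G)-\nabla^2m\cdot\cof\nabla^2w-kw .
\end{align*}
Thus the real vector $u=(w,\partial_1w,\partial_2w,v)\in H^2_{loc}$ satisfies $|Lu|\leq C(|u|+|\nabla u|)$.

Finally, let $X=\partial_1-\lambda\partial_2$, $\overline X=\partial_1-\overline\lambda\partial_2$ and
\begin{equation*}
U=(u,Xu).
\end{equation*}
The two-sided bound for $|U|$ in \eqref{eq-system} is clear. Since $u$ is real and $\im\lambda\geq c$, we have $|\nabla u|\leq C|Xu|$. Together with $\overline XXu=Lu-(\overline X\lambda)\partial_2u$, this gives $|\overline XU|\leq C|U|$. It remains to note that
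\begin{equation*}
\overline X=i(\overline\lambda-i)(\dbar-\mu\,\partial),\qquad
\mu=\frac{\overline\lambda+i}{\overline\lambda-i},
\end{equation*}
where $|\overline\lambda-i|\geq1$ and $1-|\mu|^2=4\im\lambda/|\lambda+i|^2\geq c$.
\end{proof}

The coefficient $\mu$ is removed by a classical change of variables.

\medskip
\noindent\textbf{Isothermal coordinates} \cite[Chapter V, Section B]{Ah}.
\emph{Let $\mu:\C\to\C$ be Lipschitz and supported in $B_1$, with $|\mu|\leq\kappa<1$. There is a $C^1$ diffeomorphism $\zeta$ of $\C$ with $\zeta(0)=0$ and $\dbar\zeta=\mu\,\partial\zeta$. Both $\zeta$ and $\zeta^{-1}$ are Lipschitz, with a constant $\Lambda\geq1$ depending only on $\kappa$ and on a bound for $|\nabla\mu|$.}
\medskip

\noindent The last assertion is read off from the construction. One has $\partial\zeta=\exp\theta$, where $\theta$ is the Cauchy transform of a function supported in $B_1$ whose $L^p$ norm is at most $C(\kappa)\|\partial\mu\|_{L^p}$, for some $p=p(\kappa)>2$. So $\theta$ is bounded by H\"older's inequality.

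We say that a scalar or vector function $u$ satisfies a \emph{sublevel estimate} on $D\subset\Omega$, with constants $C,\gamma>0$, if
\begin{equation*}
|\{x\in D : |u(x)|<t\}|\leq Ct^\gamma,\quad\hbox{for every }t>0 .
\end{equation*}
Since $|D|\leq M_1$, only small $t$ matter, and $\gamma$ can be decreased at the cost of increasing $C$.

\begin{prop}[Local sublevel estimate]\label{prop-local}
For every $R\in(0,1)$ there is $r\in(0,R)$, depending only on the a priori data and on $R$, with the following property. If $B_R(y)\subset\Omega\setminus\{P_0\}$ and $|w(y)|\geq\eta>0$, then $w$ satisfies a sublevel estimate on $B_r(y)$, with constants depending only on the a priori data, $R$ and $\eta$.
\end{prop}

\begin{proof}
We may take $y=0$. Constants may depend on $R$ and, from Step 2 on, also on $\eta$. By \eqref{eq-energy} and \eqref{eq-H4}, $\|w\|_{H^4(B_{R/2})}\leq C$.

\smallskip
\emph{Step 1: $U$ is comparable to a holomorphic vector.}
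Let $\mu$ and $U$ be as in Lemma \ref{lem-system}. Multiply $\mu$ by a cutoff function with values in $[0,1]$, supported in $B_R$ and equal to $1$ in $B_{R/2}$. Let $\zeta$ be the corresponding isothermal coordinate, and $V=U\circ\zeta^{-1}$. In $B_{R/2}$ the chain rule gives
\begin{equation*}
\dbar U-\mu\,\partial U=(1-|\mu|^2)\,\overline{(\partial\zeta)}\;(\dbar V)\circ\zeta ,
\end{equation*}
and $|\partial\zeta|\geq1/\Lambda$. Hence $|\dbar V|\leq M|V|$ in $B_{R/(2\Lambda)}$, with $M>0$ depending only on the a priori data and $R$. We write this as $\dbar V=KV$, where $K=|V|^{-2}(\dbar V)V^*$ if $V\neq0$ and $K=0$ otherwise. The $8\times 8$ matrix $K$ has operator norm at most $M$. Set
\begin{equation*}
\rho=\min\Big\{\frac{R}{2\Lambda},\frac1{12M}\Big\},\qquad r=\frac{\rho}{8\Lambda}.
\end{equation*}
The Cauchy transform $T\phi=\frac1{\pi z}*(\phi\chi_{B_\rho})$ satisfies $\dbar T\phi=\phi$ in $B_\rho$ and has norm at most $4\rho$ on $L^\infty(B_\rho)$. So $\Phi\mapsto I-T(\Phi K)$ is a contraction, with constant $\frac13$, on bounded matrix functions in $B_\rho$. Its fixed point satisfies
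\begin{equation*}
\dbar\Phi=-\Phi K,\qquad\|\Phi-I\|_{L^\infty(B_\rho)}\leq\tfrac12 .
\end{equation*}
Since $\Phi$, $\dbar\Phi$ are bounded and $V\in H^1(B_\rho)$, the product rule applies and gives $\dbar(\Phi V)=0$. By Weyl's lemma $H=\Phi V$ is holomorphic in $B_\rho$, and
\begin{equation}\label{eq-similar}
\tfrac12|V|\leq|H|\leq\tfrac32|V|,\quad\hbox{a.e. in }B_\rho .
\end{equation}
In particular $\|H\|_{L^2(B_\rho)}\leq C$, so $|H|\leq C_0$ in $B_{\rho/2}$ by the mean value property, with $C_0$ depending only on the a priori data and $R$. Moreover $|H|\geq\frac12|w\circ\zeta^{-1}|$ and both sides are continuous, so $|H(0)|\geq\eta/2$.

\smallskip
\emph{Step 2: the sublevel estimate for $U$.}
Let $e=H(0)/|H(0)|$ and $g(z)=C_0^{-1}e^*H(\rho z/2)$. This scalar function is holomorphic in $B_2$, with $|g|\leq1$ in $B_1$ and $|g(0)|\geq\alpha:=\eta/(2C_0)$. Let $z_1,\dots,z_n$ be its zeros in $B_{1/2}$, counted with multiplicity, and write
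\begin{equation*}
g(z)=g_0(z)\prod_{j=1}^n\frac{z-z_j}{1-\overline{z_j}z}.
\end{equation*}
By the maximum principle $|g_0|\leq1$ in $B_1$. At $z=0$ we find $\alpha\leq2^{-n}|g_0(0)|$, so that $2^{-n}\geq\alpha$ and $|g_0(0)|\geq\alpha$. The function $-\log|g_0|$ is nonnegative and harmonic in $B_{1/2}$, so Harnack's inequality gives $|g_0|\geq\alpha^3$ in $B_{1/4}$. Consequently
\begin{equation*}
|g(z)|\geq\alpha^4\prod_{j=1}^n|z-z_j|\quad\hbox{in }B_{1/4},\qquad n<N:=1+\log_2(1/\alpha).
\end{equation*}
For $0<t<1$, the set $\{z\in B_{1/4} : |g(z)|<\alpha^4t\}$ is thus covered by the discs $B_{t^{1/N}}(z_j)$, and has measure at most $\pi Nt^{2/N}$. The bi-Lipschitz map $2\zeta/\rho$ sends $B_r$ into $B_{1/4}$, and $|U|\geq\frac23C_0|g(2\zeta/\rho)|$ in $B_r$ by \eqref{eq-similar}. Hence $U$ satisfies a sublevel estimate on $B_r$.

\smallskip
\emph{Step 3: from $U$ to $w$.}
Let $W_j=(w,\nabla w,\dots,\nabla^jw)$. Since $|U|\leq C|W_3|$, the vector $W_3$ satisfies a sublevel estimate on $B_r$. It suffices to pass from $W_{j+1}$ to $W_j$, for $j=2,1,0$.

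Let $u$ be a component of $W_j$, so that $\|u\|_{H^2(B_{R/2})}\leq C$, and let $u_t=\max\{-t,\min\{u,t\}\}$. If $\chi\in C_0^\infty(B_{R/2})$ is a nonnegative cutoff function equal to $1$ in $B_r$, then
\begin{equation*}
\int_{B_r\cap\{|u|<t\}}|\nabla u|^2\leq\int\chi\nabla u\cdot\nabla u_t=-\int u_t\divrg(\chi\nabla u)\leq Ct .
\end{equation*}
Sum over the components and use Chebyshev's inequality: the part of $B_r\cap\{|W_j|<t\}$ where $|\nabla W_j|\geq t^{1/3}$ has measure at most $Ct^{1/3}$. On the remaining part, $|W_{j+1}|\leq|W_j|+|\nabla W_j|<2t^{1/3}$ if $t<1$. Thus, for $0<t<1$,
\begin{equation*}
|B_r\cap\{|W_j|<t\}|\leq Ct^{1/3}+|B_r\cap\{|W_{j+1}|<2t^{1/3}\}| ,
\end{equation*}
which completes the proof.
\end{proof}

\begin{prop}[Global sublevel estimate]\label{prop-global}
For every $\sigma>0$, $w$ satisfies a sublevel estimate on $\Omega_\sigma$, with constants depending only on the a priori data and on $\sigma$.
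\end{prop}

\begin{proof}
By an elementary property of Lipschitz domains \cite[Proposition 5.5]{ARRV}, there is $\sigma_0>0$, depending only on $M_0$, such that $\Omega_\sigma$ is connected for $\sigma<\sigma_0$. Decreasing $\sigma$, we may assume $\sigma<\min\{\sigma_0,\overline\sigma\}$. Then $P_0\in\Omega_\sigma$.

Let $r$ be given by Proposition \ref{prop-local} for $R=\sigma/2$. In a grid of closed squares of side $r/3$, consider those which meet $\Omega_\sigma$. They lie in $\Omega_R$, so their number is $J\leq9M_1/r^2$. Since $\Omega_\sigma$ is connected, we can list them as $Q_1,\dots,Q_J$, so that $P_0\in Q_1$ and each $Q_j$ with $j>1$ touches some $Q_i$ with $i<j$.

We show by induction that $w$ satisfies a sublevel estimate on $Q_1\cup\dots\cup Q_j$, with constants $C_j,\gamma_j$ depending only on the a priori data, $\sigma$ and $j$. For $j=1$ this follows from Lemma \ref{lem-positive}. Let $j>1$, let $Q_j$ touch $Q_i$ with $i<j$, and define $\eta$ by $C_{j-1}\eta^{\gamma_{j-1}}=r^2/18=\frac12|Q_i|$. Then $|w(y)|\geq\eta$ at some $y\in Q_i$, and $Q_j\subset B_r(y)$. If $|y-P_0|<R$, then $Q_j\subset B_{2\overline\sigma}(P_0)$ and Lemma \ref{lem-positive} applies. Otherwise $B_R(y)\subset\Omega\setminus\{P_0\}$ and Proposition \ref{prop-local} applies. In both cases we get a sublevel estimate on $Q_j$, which completes the induction. The bound on $J$ gives the stated dependence of the constants.
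\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-main}]
Here constants may also depend on $\sigma$. We may assume $\sigma\leq1$ and, by \eqref{eq-k}, $\epsilon<1$. Put $q=k_2-k_1$ and $F=qw_1$. Subtracting the equations for $w_1$ and $w_2$ and integrating by parts, we obtain
\begin{equation}\label{eq-duality}
\int_\Omega F\varphi=\int_\Omega(w_1-w_2)(\LL\varphi+k_2\varphi),\quad\hbox{for every }\varphi\in C_0^\infty(\Omega).
\end{equation}
Let $\varphi_\tau$ be a standard mollifier supported in $B_\tau$, with $0<\tau\leq\sigma$, and let $x\in\Omega_\sigma$. Choosing $\varphi=\varphi_\tau(x-\cdot)$ in \eqref{eq-duality} gives
\begin{equation*}
|F*\varphi_\tau(x)|\leq C\tau^{-6}\int_{B_\tau(x)}|w_1-w_2| .
\end{equation*}
By Young's inequality and \eqref{eq-error},
\begin{equation}\label{eq-low}
\|F*\varphi_\tau\|_{L^2(\Omega_\sigma)}\leq C\tau^{-4}\epsilon .
\end{equation}
Next, $|F(x)-F(y)|\leq C|q(x)-q(y)|+C|x-y|^s$ by \eqref{eq-k} and \eqref{eq-energy}. Jensen's inequality then gives
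\begin{align*}
|F(x)-F*\varphi_\tau(x)|^2&\leq C\tau^{-2}\int_{B_\tau(x)}|F(x)-F(y)|^2\,dy\\
&\leq C\tau^{2s}\Big(1+\int_\Omega\frac{|q(x)-q(y)|^2}{|x-y|^{2+2s}}\,dy\Big).
\end{align*}
Integrating in $x$ and using \eqref{eq-ks}, we get $\|F-F*\varphi_\tau\|_{L^2(\Omega_\sigma)}\leq C\tau^s$. Together with \eqref{eq-low}, the choice $\tau=\sigma\epsilon^{1/(4+s)}$ yields
\begin{equation*}
\|qw_1\|_{L^2(\Omega_\sigma)}\leq C\epsilon_1,\qquad\epsilon_1=\epsilon^{\frac{s}{4+s}} .
\end{equation*}

Finally, split $\Omega_\sigma$ into the sets where $|w_1|\geq t$ and where $|w_1|<t$. By Proposition \ref{prop-global},
\begin{equation*}
\int_{\Omega_\sigma}q^2\leq\frac1{t^2}\int_{\Omega_\sigma}q^2w_1^2+\overline k^{\,2}\,|\Omega_\sigma\cap\{|w_1|<t\}|
\leq C\Big(\frac{\epsilon_1^2}{t^2}+t^\gamma\Big).
\end{equation*}
Taking $t=\epsilon_1^{2/(2+\gamma)}$, we obtain \eqref{eq-stability} with
\begin{equation*}
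\beta=\frac{s}{4+s}\cdot\frac{\gamma}{2+\gamma}\in(0,1). \qedhere
\end{equation*}
\end{proof}

\end{document}
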